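# A Brown–Shields theorem on the ball for complex tangential zero sets

Claude

*Autonomous unpublished manuscript*

**Abstract.** We characterize the cyclic vectors of the Dirichlet-type spaces $D_\alpha(\mathbb B_n)$ among all functions that are continuous on the closed ball and whose boundary zeros lie on countably many complex tangential manifolds. The criterion is a radial outerness condition together with vanishing capacity of the zero set. For zero-free functions that are smooth up to the boundary and nowhere flat, the capacity condition alone is necessary and sufficient, with no geometric hypothesis.

## 1. Introduction

Let $\mathbb B$ be the unit ball of $\mathbb C^n$, $S$ the unit sphere, and $\sigma$ normalized surface measure. For $\alpha\in\mathbb R$, the space $D_\alpha$ consists of the holomorphic functions whose homogeneous expansion $f=\sum f_k$ satisfies
$$\|f\|_\alpha^2=\sum_k(n+k)^\alpha\|f_k\|_{L^2(\sigma)}^2<\infty .$$
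The values $\alpha=0,\ n-1,\ n$ give the Hardy, Drury–Arveson and Dirichlet spaces. Let $[f]_\alpha$ be the closure of the polynomial multiples of $f$. We call $f$ *cyclic* if $1\in[f]_\alpha$.

Let $A$ be the ball algebra and $A^\infty=A\cap C^\infty(\overline{\mathbb B})$. For $f\in A$ put $Z(f)=\{\zeta\in S:f(\zeta)=0\}$.

A smooth embedded submanifold $M\subset S$ is *complex tangential* if $\langle v,\zeta\rangle=0$ for all $\zeta\in M$ and $v\in T_\zeta M$. It need not be closed, points are allowed, and $\dim M\le n-1$. We call a set *tangential* if it is contained in a countable union of such manifolds.

A compact set $E\subset S$ is *$\alpha$-polar* if it carries no probability measure $\mu$ with
$$\iint\kappa_\alpha(|1-\langle\zeta,\eta\rangle|)\,d\mu(\zeta)\,d\mu(\eta)<\infty .$$
Here $\kappa_\alpha(s)$ is $s^{\alpha-n}$, $\log(e/s)$ or $1$, according as $\alpha<n$, $\alpha=n$ or $\alpha>n$. For $\alpha>n$ only the empty set is polar.

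### Previous results

- Torkinejad Ziarati [T1] treated functions holomorphic near $\overline{\mathbb B}$ and zero-free in $\mathbb B$, for which $Z(f)$ is a compact complex tangential $m$-manifold. They are cyclic exactly when $\alpha\le n-m/2$. Necessity is due to Vavitsas and Zarvalis [VZ].
- Sampat [Sa] proved the same criterion, with $m=\dim Z(f)$, for every polynomial without zeros in $\mathbb B$, and also treated products of balls. The case $n=2$ is due to Kosiński and Vavitsas [KV].
- For certain regular fractal sets in $\partial\mathbb B_2$, the critical index of specially constructed functions vanishing on them is found in [T2].
- For $n=1$, Hedenmalm and Shields [HS] proved that outer functions in $D_1\cap A$ with countable zero set are cyclic.
- Polarity of $Z(f)$ is necessary for cyclicity [BS, So]. The Brown–Shields conjecture, that it suffices for outer functions in the Dirichlet space of the disc, is false [CFG], even for Hölder functions [M].

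### New results

We use Carleman's form of outerness:
$$f\text{ has no zeros in }\mathbb B,\quad\text{and}\quad\lim_{r\to1}(1-r)\log|f(r\zeta)|=0\ \text{ for every }\zeta\in S.\tag{O}$$

**Theorem A.** Let $\alpha\in\mathbb R$ and $f\in D_\alpha\cap A$, and suppose $Z(f)$ is tangential. Then $f$ is cyclic in $D_\alpha$ if and only if $f$ satisfies (O) and $Z(f)$ is $\alpha$-polar.

Thus analytic continuation across $S$ is replaced by continuity. The zero set may be any compact subset of countably many tangential manifolds, and no Łojasiewicz inequality is assumed. For $n=\alpha=1$ this is the theorem of [HS].

A point of $S$ is *flat* for $f\in A^\infty$ if $f$ and all its derivatives vanish there.

**Theorem B.** Let $f\in A^\infty$ have no zeros in $\mathbb B$ and no flat points. Then $f$ is cyclic in $D_\alpha$ if and only if $Z(f)$ is $\alpha$-polar. If countably many flat points are allowed, then $f$ is cyclic if and only if $Z(f)$ is $\alpha$-polar and the limit in (O) holds at those points.

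The next theorem allows arbitrary zero sets.

**Theorem C.** Let $f\in D_\alpha\cap A$ be cyclic in $D_\beta$ for some $\beta\in\mathbb R$. There is $N=N(n,\alpha,\beta)$ such that $h^N\in[f]_\alpha$ for every $h\in A^\infty$ vanishing on $Z(f)$. If one such $h$ is cyclic in $D_\alpha$, so is $f$.

The earlier comparison theorems in [APRSS, Theorems 3.2 and 3.6] and [T1, Theorem 3] assume $|h|\le|f|$ or concern polynomials.

**Corollary D.** Let $f\in D_\alpha\cap A$ satisfy (O), and let $Z(f)\ne\emptyset$ be tangential, of Hausdorff dimension $d$. Then $f$ is cyclic if $\alpha<n-d/2$ and is not cyclic if $\alpha>n-d/2$. It is cyclic for $\alpha=n-d/2$ if $Z(f)$ has $\sigma$-finite $d$-dimensional Hausdorff measure.

In particular, let $f$ be any function holomorphic near $\overline{\mathbb B}$ and zero-free in $\mathbb B$, with $Z(f)\neq\emptyset$. Then $f$ is cyclic exactly when $\alpha\le n-\frac12\dim Z(f)$.

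The last statement contains the main theorem of [T1] and the ball case of [Sa].

The hypotheses on the zero set in Theorem A and on flat points in Theorem B cannot be deleted. Malman [M] constructs a Carleson set $E\subset\mathbb T$ of logarithmic capacity zero on which no cyclic Hölder function of the Dirichlet space vanishes. Take an outer $F\in A^\infty(\mathbb D)$ with zero set $E$ [TW]. Then $F(z_1)$ satisfies (O) and has an $n$-polar zero set. Restriction to the $z_1$-axis shows that it is not cyclic in $D_n$.

**Method.** The outline of quotient algebra, Phragmén–Lindelöf and Baire category follows the classical one-variable approach; see [HS], and [H] for the bidisc. The main new ingredient is Lemma 4, a several-variable substitute for Domar's iteration [D]. It lets us localize closed ideals without a quantitative lower bound for $|f|$ on the sphere. As in [T1], we use the peak functions of Chaumat and Chollet.

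## 2. Necessary conditions

The arguments in this section are classical.

**Lemma 1.** If $f\in D_\alpha\cap A$ is cyclic in $D_\alpha$, then $f$ satisfies (O) and $Z(f)$ is $\alpha$-polar.

*Proof.* Choose polynomials $p_j$ with $p_jf\to1$ in $D_\alpha$. The convergence is pointwise, so $f$ has no zeros in $\mathbb B$. Also $|p_jf(z)|\le C(1-|z|^2)^{-N}$ for some $C$ and some integer $N$, both independent of $j$.

Fix $\zeta\in S$. By the Herglotz representation, $(1-r)\log|f(r\zeta)|\to-2c$ for some $c\ge0$, and $f(\lambda\zeta)/\Theta(\lambda)$ is bounded in $\mathbb D$, where $\Theta(\lambda)=\exp(-c\frac{1+\lambda}{1-\lambda})$.

On the circle $|\lambda-\frac12|=\frac12$, for $\lambda\neq1$, we have $1-|\lambda|^2=|1-\lambda|^2$ and $|\Theta|=e^{-c}$. So the bounded functions $(1-\lambda)^{2N}(p_jf)(\lambda\zeta)/\Theta(\lambda)$ are uniformly bounded on this circle, and hence inside it. Letting $j\to\infty$ shows that $(1-r)^{2N}/\Theta(r)$ is bounded on $(0,1)$. Thus $c=0$.

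For $\alpha\le n$, the space $D_\alpha$ has an equivalent norm with reproducing kernel $\kappa_\alpha(1-\langle z,w\rangle)$. For $\alpha>n$ its kernel is bounded. Suppose $\mu$ is a probability measure of finite energy on $Z(f)$. Since $|1-r^2x|\ge|1-x|/2$ for $|x|\le1$, Cauchy–Schwarz gives
$$\Big|\int F(r\zeta)\,d\mu(\zeta)\Big|\le C\|F\|_\alpha\qquad(0<r<1).$$
Take $F=1-p_jf$ and let $r\to1$. This gives $1\le C\|1-p_jf\|_\alpha$, a contradiction. ∎

## 3. A Banach algebra and a high-frequency projection

In Sections 3–5 we fix $\alpha\ge0$ and the integer $\ell=\lceil(\alpha+1)/2\rceil$. Exponents denoted by $C$ depend only on $n$ and $\alpha$.

Give $H^{\alpha/2}(\mathbb T)$ the Fourier weights $(n+|k|)^\alpha$, and define $W\subset L^2(\sigma)$ by
$$\|\phi\|_W^2=\int_S\|\theta\mapsto\phi(e^{i\theta}\zeta)\|^2_{H^{\alpha/2}(\mathbb T)}\,d\sigma(\zeta).$$
Then $D_\alpha=W\cap H^2$ isometrically. Apply on each circle the standard inequality
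$$\|uv\|_{H^s}\lesssim\|u\|_\infty\|v\|_{H^s}+\|v\|_\infty\|u\|_{H^s}\qquad(s\ge0).$$
It shows that $W\cap C(S)$ is a Banach algebra under $\|\phi\|=C_0(\|\phi\|_\infty+\|\phi\|_W)$, for a suitable $C_0\geq1$. Moreover $\|\phi\|\lesssim\|\phi\|_{C^\ell(S)}$.

Let $\mathcal A=D_\alpha\cap A$, a closed subalgebra. Dilations converge in $\mathcal A$, so polynomials are dense. A homogeneous polynomial $p$ of degree $k$ satisfies
$$\|p\|\lesssim(1+k)^C\|p\|_{L^2}.\tag{1}$$
In particular $\langle z,\zeta\rangle$ has spectral radius at most $1$ for each $\zeta\in S$. Hence the characters of $\mathcal A$ are the evaluations at points of $\overline{\mathbb B}$.

A *$\delta$-cutoff* of a closed set $F\subset S$ is a smooth function $\chi:S\to[0,1]$ that equals $1$ near $F$, vanishes where $\operatorname{dist}(\cdot,F)\ge\delta$, and satisfies $\|\chi\|_{C^\ell}\lesssim1+\delta^{-\ell}$. All distances are Euclidean. Such cutoffs exist by mollification.

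For integers $t\ge1$ and $z\in\mathbb B$ put
$$k_t(x)=\frac{1-\big(1-(\frac{1+x}2)^t\big)^n}{(1-x)^n},\qquad P_t\phi(z)=\int_Sk_t(\langle z,w\rangle)\phi(w)\,d\sigma(w).$$
Let $\mathcal T$ be the linear span of the products $\psi a$ with $\psi\in C^\infty(S)$ and $a\in\mathcal A$.

**Lemma 2.**

(a) $P_t$ maps $\mathcal T$ into $\mathcal A$, with $\|P_t(\psi a)\|\lesssim t^C\|\psi\|_{C^\ell}\|a\|$ and $\|P_t\phi\|_{L^2}\lesssim t^C\|\phi\|_{L^2}$.

(b) If $a\in\mathcal A$ has no Taylor terms of degree less than $nt$, then $P_ta=a$.

(c) For $\phi\in\mathcal T$, the function $P_t\phi$ is smooth on $S\setminus\operatorname{supp}\phi$. At distance at least $\delta$ from $\operatorname{supp}\phi$, its derivatives of order at most $\ell$ are $\lesssim(t/\delta)^Ce^{-t\delta^2/8}\|\phi\|_{L^2}$.

*Proof.* We have $k_t(x)=(1-x)^{-n}-s_t(x)^n$, where $s_t(x)=\frac12\sum_{j=0}^{t-1}(\frac{1+x}2)^j$. Let $P$ be the Szegő projection. Then $P\phi-P_t\phi$ is a polynomial of degree less than $nt$, bounded by $t^n\|\phi\|_{L^1}$. It vanishes when $\phi$ is orthogonal to all polynomials of degree less than $nt$. This proves (b) and reduces (a) to the corresponding statement for $P$.

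The projection $P$ commutes with rotations, so it is contractive on $W$. Extend $\psi$ to a Lipschitz function on $\overline{\mathbb B}$. Then
$$P(\psi a)(z)-\psi(z)a(z)=\int_S\frac{\psi(w)-\psi(z)}{(1-\langle z,w\rangle)^n}\,a(w)\,d\sigma(w).$$
The kernel is $O(\|\psi\|_{C^1}|1-\langle z,w\rangle|^{1/2-n})$. By [R, 1.4.10] it is bounded in $L^p(\sigma)$, uniformly in $z$, for some $p>1$. The integral is therefore continuous on $\overline{\mathbb B}$ and is $O(\|\psi\|_{C^1}\|a\|_\infty)$. This proves (a).

For $z,w\in\overline{\mathbb B}$ and $x=\langle z,w\rangle$ we have $|z-w|^2\le2(1-\operatorname{Re}x)$ and $|\frac{1+x}2|^2\le\frac{1+\operatorname{Re}x}2$. Consequently
$$|1-x|\ge\tfrac12|z-w|^2,\qquad\big|\tfrac{1+x}2\big|\le e^{-|z-w|^2/8}.\tag{2}$$
The numerator of $k_t$ is a fixed linear combination of $(\frac{1+x}2)^{jt}$, $1\le j\le n$. Differentiating under the integral sign gives (c). ∎

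**Lemma 3.** If $f\in\mathcal A$ satisfies (O), there are $q_t\in1+f\,\mathbb C[z]$ that have no Taylor terms of degree less than $nt$ and satisfy $\|q_t\|\le e^{o(\sqrt t)}$.

*Proof.* The function $u=\log(\|f\|_\infty/|f|)$ is nonnegative and pluriharmonic. By Harnack's inequality on slices, $\frac{1-r}{1+r}u(r\zeta)$ is nonincreasing in $r$. By Dini's theorem, the limit in (O) is uniform in $\zeta$. So for $0<\varepsilon<\frac12$,
$$|1/f(z)|\le C_\varepsilon e^{\varepsilon^2/(1-|z|)}.$$
Apply Cauchy's estimate at radius $1-\varepsilon/\sqrt t$. It bounds each homogeneous term of $1/f$ of degree less than $nt$ by $C_\varepsilon e^{(2n+1)\varepsilon\sqrt t}$ on $S$. Let $p_t$ be the sum of these terms. By (1), $q_t=1-fp_t$ has the required properties. ∎

## 4. Closed ideals containing a function that satisfies (O)

Throughout this section, $J$ is a proper closed ideal of $\mathcal A$ containing a function $f$ that satisfies (O). Its *hull* $K$, the set of its common zeros, is a nonempty compact subset of $S$. Let $\pi:\mathcal A\to\mathcal A/J$ be the quotient map, and put $\rho=\operatorname{dist}(\cdot,K)$ on $S$. The spectrum of $\pi a$ is $a(K)$. Lemmas 2(b) and 3 give the basic identity
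$$\pi a=\pi P_t(q_ta)\qquad(a\in\mathcal A,\ t\ge1).\tag{3}$$
Define
$$\Gamma(t,d)=\sup\big\{\|\pi P_t\phi\|:\ \phi\in\mathcal T,\ \|\phi\|_{L^2}\le1,\ \operatorname{supp}\phi\subset\{\rho\ge d\}\big\}.$$

**Lemma 4.** There is an absolute constant $c_0>0$ such that, for every $\varepsilon>0$ and all sufficiently large $t$,
$$\Gamma(t,d)\le e^{-c_0td^2}\qquad\text{for all }d\ge\varepsilon t^{-1/4}.$$

*Proof.* We may assume $d\le2$.

*Step 1: a bound with an uncontrolled constant.* For $w\in\overline{\mathbb B}\setminus K$, the spectrum of $x_w=\pi(\langle\cdot,w\rangle)$ omits $1$. So $k_t(x_w)$ is defined and depends continuously on $w$.

If $\rho(w)\ge d$, then by (2) the spectral radius of $(1+x_w)/2$ is at most $e^{-d^2/8}$. By compactness, the resolvents of these elements are uniformly bounded on the circle of radius $e^{-d^2/9}$. Cauchy's formula for their powers gives $\|k_t(x_w)\|\le C_de^{-td^2/9}$.

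Let $\phi$ be as in the definition of $\Gamma(t,d)$. The dilate $(P_t\phi)(r\,\cdot)$ has image $\int k_t(x_{rw})\phi(w)\,d\sigma(w)$ under $\pi$. Letting $r\to1$ gives
$$\Gamma(t,d)\le C_de^{-td^2/9}.\tag{4}$$

*Step 2: a recursion.* Let $1/t\le\delta<d/2$. Put $a=P_t\phi$, and let $\chi$ be a $\delta$-cutoff of $\{\rho\le d-2\delta\}$. By (3),
$$\pi a=\pi P_{2t}\big((1-\chi)q_{2t}a\big)+\pi P_{2t}\big((\chi a)q_{2t}\big).$$
The first term has norm at most $\Gamma(2t,d-2\delta)\|q_{2t}\|_\infty\|a\|_{L^2}$. By Lemma 2(c), the function $\chi a$ is smooth and $\|\chi a\|_{C^\ell}\lesssim t^Ce^{-t\delta^2/8}$. Lemmas 2(a) and 3 now give
$$\Gamma(t,d)\le e^{\eta(t)\sqrt t}\big(\Gamma(2t,d-2\delta)+e^{-t\delta^2/8}\big),\tag{5}$$
where $\eta(t)$ decreases to $0$ and does not depend on $d$ or $\delta$.

*Step 3: iteration.* Put
$$X=td^2\ge\varepsilon^2\sqrt t,\qquad t_j=2^jt,\qquad\delta_j=2^{-j/4}d/30\qquad(j\ge0).$$
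Then $\sum2\delta_j<d/2$ and $t_j\delta_j^2/8=2^{j/2}X/7200$. For large $t$, uniformly in $j$ and $d$, we have $\delta_j\ge1/t_j$ and
$$\sum_{i\le j}\eta(t_i)\sqrt{t_i}\le4\eta(t)2^{j/2}\sqrt t\le2^{j/2}X/14400.$$
Applying (5) $k+1$ times yields
$$\Gamma(t,d)\le\sum_{j=0}^ke^{-2^{j/2}X/14400}+e^{2^{k/2}X}\,\Gamma(2^{k+1}t,d/2).$$
By (4), the last term tends to $0$ as $k\to\infty$. The sum is at most $e^{-10^{-5}X}$ once $X$ is large. ∎

**Proposition 5.**

(a) If $g\in A^\infty$, $\operatorname{Re}g\ge0$ and $g|_K=0$, then $g^{\ell+1}\in J$.

(b) Suppose $J$ contains a function that is cyclic in $D_\beta$, where $\beta\le0$. There is $N=N(n,\alpha,\beta)$ such that $h^N\in J$ for every $h\in A^\infty$ with $h|_K=0$.

*Proof.* (a) The function $\operatorname{Re}g$ is smooth and nonnegative on $S$ and vanishes on $K$. Hence $\operatorname{Re}g\le C_1\rho^2$ on $S$, for some $C_1>0$.

Fix $\varepsilon>0$. For large $\tau>0$ put $t=\lceil16C_1\tau/c_0\rceil$ and $d=\varepsilon t^{-1/4}$. Let $\chi_j$ be a $2^jd$-cutoff of $\{\rho\le2^jd\}$. By (3),
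$$\pi e^{\tau g}=\pi P_t(\chi_0e^{\tau g}q_t)+\sum_{j\ge0}\pi P_t\big((\chi_{j+1}-\chi_j)e^{\tau g}q_t\big).$$
The sum has $O(\log t)$ nonzero terms. The function $\chi_{j+1}-\chi_j$ is supported where $2^jd\le\rho\le2^{j+2}d$. By Lemma 4, the $j$th term has norm at most
$$\|q_t\|\exp\big((16C_1\tau-c_0t)4^jd^2\big)\le\|q_t\|.$$
By Lemma 2(a), the term containing $\chi_0$ has norm $O(t^C\|q_t\|e^{4C_1\tau d^2})$, and $\tau d^2\lesssim\varepsilon^2\sqrt\tau$. Since $\varepsilon$ is arbitrary,
$$\|\pi e^{\tau g}\|\le e^{o(\sqrt\tau)}\qquad(\tau\to+\infty).$$
For $\tau\le0$ we have $\|e^{\tau g}\|\lesssim\|e^{\tau g}\|_{C^\ell}\lesssim(1+|\tau|)^\ell$.

Let $\Lambda$ be a bounded functional on $\mathcal A/J$, and set
$$F(\tau)=\sum_{k>\ell}\Lambda(\pi g^k)\frac{\tau^{k-\ell-1}}{k!}.$$
The spectrum of $\pi g$ is $\{0\}$, so $F$ is entire of exponential type zero. By the estimates above, $F(\tau)\to0$ as $\tau\to-\infty$, and $|F(\tau)|\le e^{o(\sqrt\tau)}$ as $\tau\to+\infty$.

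Apply Phragmén–Lindelöf to $F(\tau)e^{-\varepsilon\sqrt\tau}$ in the upper and lower half-planes, with $\operatorname{Re}\sqrt\tau\ge0$. It gives $|F(\tau)|\le C_\varepsilon e^{\varepsilon|\tau|^{1/2}}$ on $\mathbb C$, for every $\varepsilon>0$. Thus $F(-s^2)$ has exponential type zero and tends to $0$ along the real axis, so it vanishes identically. In particular $\Lambda(\pi g^{\ell+1})=0$ for every $\Lambda$.

(b) Let $p$ be a homogeneous polynomial of large degree $k$. Put $t=\lfloor k/n\rfloor$ and $d=t^{-1/4}$, and let $\chi$ be a $d$-cutoff of $\{\rho\le d\}$. Since $|h|\lesssim d$ on $\operatorname{supp}\chi$, we have $\|\chi h^N\|_{C^\ell}\le C_{N,h}d^{N-2\ell}$. By Lemma 2(b),
$$h^Np=P_t(\chi h^Np)+P_t((1-\chi)h^Np).$$
Use Lemma 2(a) and (1) on the first term, and Lemma 4 on the second:
$$\|\pi(h^Np)\|\le C_{N,h}\big(k^{C-N/4}+e^{-c_0\sqrt t}\big)\|p\|_{L^2}.$$
Choose $N$ with $C-N/4\le\beta/2-1$. Summing over homogeneous terms and using Cauchy–Schwarz gives
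$$\|\pi(h^Na)\|\lesssim\|a\|_\beta$$
for all polynomials $a$. Since $\mathcal A$ embeds continuously in $D_\beta$, this holds for all $a\in\mathcal A$ by density.

Let $F\in J$ be cyclic in $D_\beta$, and choose polynomials $p_j$ with $p_jF\to1$ in $D_\beta$. Taking $a=1-p_jF$ gives $\pi h^N=0$. ∎

**Proposition 6 (localization).** Let $\zeta\in K$ and $r>0$. There is $b\in\mathcal A$ with $b(\zeta)\ne0$ such that the closed ideal
$$J_b=\{a\in\mathcal A:ab\in J\}\supset J$$
has its hull in $\{w\in K:|w-\zeta|\le r\}$.

*Proof.* Put $t_j=2^j$, $\delta_j=t_j^{-1/8}$ and $r_j=2\sum_{i=j_0}^j\delta_i$. Take $j_0$ so large that $r_j<r/4$ for all $j\geq j_0$ and that the asymptotic inequalities below hold. We construct $b_j\in\mathcal A$, for $j\ge j_0$, such that:

(i) $\|b_j\|\le e^{\sqrt{t_j}}$;

(ii) on $\{w\in S:|w-\zeta|>r_j\}$, the function $b_j$ is smooth and its derivatives of order at most $\ell$ are bounded by $e^{-3\sqrt{t_j}}$.

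Start with $b_{j_0}=\big(\frac{1+\langle z,\zeta\rangle}2\big)^{t_{j_0}}$, which satisfies (i) and (ii) by (2).

Given $b_j$, write $t=t_{j+1}$. Let $\chi$ be a $\delta_{j+1}$-cutoff of $\{|w-\zeta|\le r_j\}$, and put
$$b_{j+1}=P_t(\chi q_tb_j).$$
Lemmas 2(a) and 3 give $\|b_{j+1}\|\le e^{o(\sqrt t)+\sqrt{t/2}}$, which proves (i). Where $|w-\zeta|>r_{j+1}$, Lemma 2(c) bounds the derivatives by $e^{O(\sqrt t)-t^{3/4}/8}$, which proves (ii).

By (ii), $\psi=(1-\chi)b_j$ is smooth and $\|\psi\|_{C^\ell}\lesssim t^Ce^{-3\sqrt{t_j}}$. So (3) gives
$$\|\pi b_j-\pi b_{j+1}\|=\|\pi P_t(\psi q_t)\|\le e^{-\sqrt{t_j}}.$$
Hence $\pi b_j\to\pi b$ for some $b\in\mathcal A$. Evaluation at $\zeta$ is contractive on $\mathcal A/J$, so $|b(\zeta)-1|\le\sum_{j\ge j_0}e^{-\sqrt{t_j}}<1$.

Now let $\zeta'\in K$ with $|\zeta'-\zeta|>r$. The same construction at $\zeta'$ gives $b_j'$ and $b'$ with $b'(\zeta')\ne0$. Let $\theta$ be an $r/4$-cutoff of $\{|w-\zeta|\le r/4\}$. By (i) and (ii),
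$$\|b_jb_j'\|\le\|b_j\|\,\|\theta b_j'\|+\|(1-\theta)b_j\|\,\|b_j'\|\lesssim e^{-2\sqrt{t_j}}\to0.$$
Thus $bb'\in J$. So $b'\in J_b$, and $\zeta'$ is not in the hull of $J_b$. ∎

## 5. Polar subsets of complex tangential manifolds

We use two published results.

**(CC)** [CC, Theorem 21 and (21.4)], in the form recorded in [T1]. Let $L$ be a compact subset of a complex tangential manifold $M$. There is $g\in A^\infty$ with $g=0$ on $L$, $\operatorname{Re}g>0$ on $\overline{\mathbb B}\setminus L$, and $\operatorname{Re}g(z)\gtrsim\operatorname{dist}(z,M)^2$ for $z\in\overline{\mathbb B}$ near $L$.

**(AH)** [AH, §2.2, Theorem 3.3.3 and the proof of Corollary 3.3.4]. Let $0<\gamma\le m/2$. Suppose a compact set $E\subset\mathbb R^m$ carries no probability measure of finite energy for the kernel $|s|^{2\gamma-m}$, read as $\log^+(1/|s|)$ if $2\gamma=m$. Then there are $\chi_k\in C_c^\infty(\mathbb R^m)$ with $0\le\chi_k\le1$, $\chi_k=1$ on $E$, and $\|\chi_k\|_{H^\gamma}\to0$.

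Traces on such manifolds were studied in [BO]. We need extensions that are also smooth and uniformly bounded, and we obtain them from an averaged heat kernel.

**Proposition 7.** Each point of a complex tangential manifold $M$ has a compact neighbourhood $L$ in $M$ with the following property. Let $K\subset L$ be compact, and suppose that $K$ is $\alpha$-polar or that $\alpha=0$. Then there are $u_k\in A^\infty$ with
$$u_k|_K=1,\qquad\sup_k\|u_k\|<\infty,\qquad u_k\to0\text{ pointwise in }\mathbb B .$$

*Proof.* Let $m=\dim M$. Near the given point, some $m$ of the real coordinates of $\mathbb C^n$ form a chart of $M$. Inside this chart choose compact neighbourhoods $L$ and $L_1$ of the point, with $L\subset\operatorname{int}_ML_1$. Let $g$ and $g_1$ be the corresponding functions from (CC). Write $R=\sum z_j\partial_j$.

*Step 1: holomorphic coordinates.* Harnack's inequality gives $\operatorname{Re}g(z)\gtrsim1-|z|$. Each $\zeta\in L$ minimizes $\operatorname{Re}g$ on $\overline{\mathbb B}$, and $dg_\zeta$ is complex linear. Therefore
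$$dg_\zeta=-c(\zeta)\langle\cdot,\zeta\rangle\quad\text{with }c(\zeta)>0.\tag{6}$$
The same holds for $g_1$ on $L_1$. In particular $Rg_1<0$ on $L_1$, so $Rg_1-C_2g_1$ has negative real part on $\overline{\mathbb B}$ for large $C_2$. By (6), the function $\partial_jg_1/(Rg_1-C_2g_1)\in A^\infty$ equals $\bar z_j$ on $L_1$.

It follows that some $x\in(A^\infty)^m$ agrees on $L_1$ with our real chart. By (CC),
$$|\operatorname{Im}x(z)|^2\lesssim\operatorname{dist}(z,L_1)^2\lesssim\operatorname{Re}g(z)\qquad(z\in\overline{\mathbb B}).$$
After multiplying $g$ by a constant, $(x,g)$ maps $\overline{\mathbb B}$ into
$$\Omega=\{(s,w)\in\mathbb C^m\times\mathbb C:\ |\operatorname{Im}s|^2\le\operatorname{Re}w\}.$$

Extend $x$ and $g$ smoothly across $S$, and let $\zeta\in L$. The forms $dx_j$ restrict to a real basis of $T_\zeta^*M$, while $dg_\zeta$ is nonzero and vanishes on $T_\zeta M$. These $m+1$ complex linear forms are therefore independent over $\mathbb C$.

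Complete $(x,g)$ to a real chart near $\zeta$ by a map $y$ into $\mathbb R^{2(n-1-m)}$. Subtracting from $y$ a function of $\operatorname{Re}x$, we may assume $y=0$ on $M$ near $\zeta$. Then $|y|^2\lesssim|g|$ in $\overline{\mathbb B}$ near $\zeta$. Integrate out $y$ and cover $L$ by finitely many such charts. We obtain a neighbourhood $V$ of $L$ such that, for all Borel functions $\Phi\ge0$,
$$\int_{V\cap\mathbb B}\Phi(x,g)\,dv\lesssim\int_\Omega\Phi(s,w)|w|^{n-1-m}\,dv(s,w),\tag{7}$$
where $dv$ denotes Lebesgue measure.

*Step 2: the extension.* Fix $\vartheta\in C_c^\infty(1,2)$ with integral $1$, and put $\Psi(w)=\int e^{-aw}\vartheta(a)\,da$. Then $\Psi(0)=1$. Integration by parts gives, for all $j$ and $N$,
$$|\Psi^{(j)}(w)|\le C_{j,N}e^{-\operatorname{Re}w}(1+|w|)^{-N}\qquad(\operatorname{Re}w\ge0).\tag{8}$$
Let $\chi\in C_c^\infty(\mathbb R^m)$ and $\lambda\ge1$. Write $\omega=\lambda+|\xi|^2$, and define
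$$H(s,w)=\int_{\mathbb R^m}\hat\chi(\xi)e^{i\xi\cdot s}\Psi(\omega w)\,d\xi,\qquad u=H(x,g).$$
The Fourier transform is normalized so that $H(s,0)=\chi(s)$ for real $s$. When $m=0$, the space $\mathbb R^m$ is a point of mass one. The constants below do not depend on $\chi$ or $\lambda$.

On $\Omega$ we have $|\xi||\operatorname{Im}s|\le\frac12+\frac12\omega\operatorname{Re}w$. So the derivatives in $(s,w)$ satisfy
$$\big|\partial^\nu\big(e^{i\xi\cdot s}\Psi(\omega w)\big)\big|\le C_{\nu,N}\,\omega^{|\nu|}e^{-\omega\operatorname{Re}w/2}(1+\omega|w|)^{-N}.\tag{9}$$
Thus $u\in A^\infty$, and $u=\chi\circ x$ on $L$. We claim that, with $\gamma=\alpha-n+m/2$,
$$\|u\|_\infty\lesssim\|\chi\|_\infty,\qquad\|u\|_\alpha^2\lesssim\int|\hat\chi(\xi)|^2\omega^\gamma\,d\xi.\tag{10}$$

For the first bound, fix $(s,w)\in\Omega$ with $w\ne0$. Then $H(s,w)$ is a Fourier multiplier applied to $\chi$ and evaluated at $\operatorname{Re}s$. After the substitution $\xi=\eta/|w|^{1/2}$, its symbol is
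$$e^{-\eta\cdot v}\,\Psi\big((\lambda|w|+|\eta|^2)\theta\big),\qquad\theta=w/|w|,\quad v=\operatorname{Im}s/|w|^{1/2}.$$
Since $|v|^2\le\operatorname{Re}\theta\le1$, (8) shows that these symbols form a bounded subset of the Schwartz space. Their convolution kernels are therefore bounded in $L^1$, which proves the first bound.

For the second bound we use the standard equivalence [ZZ]
$$\|u\|_\alpha^2\asymp|u(0)|^2+\int_{\mathbb B}|R^\ell u|^2(1-|z|)^{2\ell-\alpha-1}\,dv .$$
By the chain rule, $|R^\ell u|\lesssim\sum_{|\nu|\le\ell}|(\partial^\nu H)(x,g)|$. At $0$ and outside $V$, $\operatorname{Re}g$ is bounded below by a positive constant. There (9) and Cauchy–Schwarz give the required bound.

On $V$, use $1-|z|\lesssim|g|$ and $2\ell-\alpha-1\ge0$, and apply (7). Then apply Plancherel's theorem in $\operatorname{Re}s$, followed by (9). The variable $\operatorname{Im}s$ ranges over a set of volume $O(|w|^{m/2})$. So the contribution of $V$ is at most a constant times
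$$\int|\hat\chi(\xi)|^2\omega^{2\ell}\int_{\mathbb C}\frac{|w|^{2\ell-\alpha-2+n-m/2}}{(1+\omega|w|)^{2N}}\,dv(w)\,d\xi .$$
For large $N$ the inner integral is a constant times $\omega^{\gamma-2\ell}$. This proves (10).

*Step 3: choice of $\chi$ and $\lambda$.* If $K$ is empty, take $u_k=0$. Otherwise $\alpha\le n$, so $\gamma\le m/2$.

Suppose $\gamma\le0$; this includes the case $\alpha=0$. Fix $\chi$ equal to $1$ on $x(K)$, and take $\lambda=k$. The resulting $u_k$ are bounded in $\mathcal A$ by (10), and they tend to $0$ in $\mathbb B$ by (9).

Suppose $\gamma>0$. On $K$ the map $x$ is injective, and $|1-\langle\zeta,\eta\rangle|\ge\frac12|x(\zeta)-x(\eta)|^2$. Since $2\gamma-m=2(\alpha-n)$, polarity of $K$ implies that $x(K)$ satisfies the hypothesis of (AH). Take $\lambda=1$ and $\chi=\chi_k$. By (10), the $u_k$ are uniformly bounded and $\|u_k\|_\alpha\to0$. ∎

## 6. Proofs of Theorems A and C

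**Proof of Theorem A.** Necessity is Lemma 1. For sufficiency, assume (O), and assume either that $\alpha=0$ or that $\alpha>0$ and $Z(f)$ is $\alpha$-polar. This also covers $\alpha<0$, because $A\subset D_0$ and cyclicity passes to smaller indices.

The set $J=\mathcal A\cap[f]_\alpha$ is closed in $\mathcal A$ and invariant under multiplication by polynomials, so it is an ideal. Suppose it is proper, and let $K\subset Z(f)$ be its hull.

The set $K$ is covered by countably many compact sets $L$ as in Proposition 7. By Baire's theorem, there are $\zeta\in K$, $r>0$ and one such $L$ with
$$\{w\in K:|w-\zeta|\le r\}\subset L.$$
Take $b$ from Proposition 6. Since $b(\zeta)\ne0$, we have $b\notin J$. Thus $J_b$ is a proper closed ideal containing $f$, and its hull $K'$ lies in $L\cap Z(f)$.

Let $g$ be the function given by (CC) for $L$. Proposition 5(a), applied to $J_b$, gives $g^{\ell+1}\in J_b$. This function is cyclic in $D_0=H^2$. Indeed, $(g+\varepsilon)^{-1}\in A$, and $(g/(g+\varepsilon))^{\ell+1}\to1$ boundedly and pointwise in $\mathbb B$ as $\varepsilon\downarrow0$, hence weakly in $H^2$.

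So Proposition 5(b) applies to $J_b$ with $\beta=0$. Take $u_k$ from Proposition 7 for $K'$. Then, with $N$ independent of $k$,
$$(1-u_k)^Nb\in J\subset[f]_\alpha .$$
These functions are bounded in $\mathcal A$ and converge pointwise in $\mathbb B$ to $b$. They therefore converge weakly in $D_\alpha$, and $b\in[f]_\alpha$. This contradicts $b\notin J$. Hence $1\in J$. ∎

**Proof of Theorem C.** We may replace $\alpha$ by $\max(\alpha,0)$ and $\beta$ by $\min(\beta,0)$ in proving the first assertion. By Lemma 1, $f$ satisfies (O). If the ideal $\mathcal A\cap[f]_\alpha$ is proper, Proposition 5(b) gives $h^N\in[f]_\alpha$. Otherwise there is nothing to prove.

For the second assertion, $h\in A^\infty$ is a multiplier of $D_\alpha$, and powers of a cyclic multiplier are cyclic. ∎

## 7. Zeros of finite order

Theorem B follows from Theorem A and the next proposition, since countable sets are tangential.

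**Proposition 8.** Let $f\in A^\infty$ have no zeros in $\mathbb B$. Then the limit in (O) holds at every point that is not flat, and the zeros that are not flat form a tangential set.

*Proof.* For $n=1$, zeros of finite order are isolated and the assertion is clear. Let $n\ge2$.

*Step 1: the leading term.* Let $\zeta$ be a zero that is not flat. Rotate so that $\zeta=(0,\dots,0,1)$, and write $z=(z',1-w)$. In the Taylor series of $f$ at $\zeta$, give $z'$ weight $1$ and $w$ weight $2$. Let $p$ be the nonzero part of lowest weight $\nu$. As $\varepsilon\to0$,
$$\varepsilon^{-\nu}f(\varepsilon z',1-\varepsilon^2w)\to p(z',w)$$
locally uniformly on $\{2\operatorname{Re}w>|z'|^2\}$.

By Hurwitz's theorem, $p(0,1)\ne0$. So $\nu=2k$ for some $k\geq1$, and $w^k$ occurs in $p$. Every other monomial of weight at least $2k$ has degree greater than $k$. Therefore
$$f(z)=c\langle z-\zeta,\zeta\rangle^k+O(|z-\zeta|^{k+1}),\qquad c\ne0.\tag{11}$$
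This gives the limit in (O).

Let $E_k$ be the set of zeros of order exactly $k$. Differentiating the Taylor expansion (11) shows that $G=R^{k-1}f/R^kf$ is smooth near $E_k$, and that
$$G(z)=\langle z-\zeta,\zeta\rangle+O(|z-\zeta|^2)\quad\text{for each }\zeta\in E_k .$$
So, near a given $\zeta_0\in E_k$, the set $\Sigma=\{z\in S:\operatorname{Im}G(z)=0\}$ is a smooth hypersurface of $S$ containing $E_k$. At each point of $E_k$, its tangent space is the complex tangent space of $S$. It remains to place $E_k$, near $\zeta_0$, inside a complex tangential manifold.

*Step 2: contact coordinates.* Put $r=n-1$. By Darboux's theorem, there are coordinates $(x,y,s)\in\mathbb R^r\times\mathbb R^r\times\mathbb R$ on $S$, centred at $\zeta_0$, in which the complex tangent spaces are the kernels of $ds+x\cdot dy-y\cdot dx$. Then $\Sigma$ is a graph $s=\varphi(x,y)$, and
$$\varphi_x=y,\qquad\varphi_y=-x\qquad\text{on }E_k.\tag{12}$$

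We claim that the coordinates can be chosen so that $\partial_y(\varphi_x-y)$ is invertible at $0$. For $v=(x,y)$ and $v'=(x',y')$, put
$$[v,v']=x\cdot y'-y\cdot x',\qquad B(v,v')=D^2\varphi(0)(v,v')+[v,v'].$$
Since $B(v,v')-B(v',v)=2[v,v']$, the space $N_0=\{v:B(v,\cdot)=0\}$ is isotropic. So $\dim N_0\le r$.

Given finitely many subspaces of $\mathbb R^{2r}$ of dimension at most $r$, some Lagrangian subspace meets each of them only in $0$. This follows from Sard's theorem, because the symplectic group is transitive on $\mathbb{RP}^{2r-1}$ and $2(r-1)<2r-1$.

Choose a Lagrangian $Y$ with $Y\cap N_0=0$. Then $Y'=\{v':B(Y,v')=0\}$ has dimension $r$. Choose a Lagrangian $X$ complementary to both $Y$ and $Y'$. The form $B$ is nondegenerate on $Y\times X$. A linear symplectic change of $(x,y)$ preserves the contact form and makes $X=\{y=0\}$ and $Y=\{x=0\}$. This proves the claim.

*Step 3: the manifold.* By the implicit function theorem, the equation $\varphi_x=y$ defines a smooth function $y=\eta(x)$ near $0$. Put $T(x)=\varphi(x,\eta(x))+x\cdot\eta(x)$. By (12), $\nabla T(x)=2y$ at the points of $E_k$. So, near $\zeta_0$, the set $E_k$ lies in the smooth manifold
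$$y=\tfrac12\nabla T(x),\qquad s=T(x)-x\cdot y .$$
On this manifold $ds+x\cdot dy-y\cdot dx=dT-2y\cdot dx=0$, so it is complex tangential. Countably many such manifolds cover $\bigcup_kE_k$. ∎

**Proof of Corollary D.** Let $M$ be complex tangential and $\zeta\in M$. The function $\eta\mapsto1-\langle\eta,\zeta\rangle$ on $M$ vanishes to second order at $\zeta$. Together with (2), this gives $|1-\langle\eta,\zeta\rangle|\asymp|\eta-\zeta|^2$ on compact subsets of $M$.

A tangential set is covered by countably many such compact pieces, and a probability measure on it charges one of them. So, for $\alpha\le n$, a compact tangential set is $\alpha$-polar exactly when it has zero Euclidean capacity for the kernel $|\zeta-\eta|^{-2(n-\alpha)}$, read as the logarithmic kernel when $\alpha=n$.

By Frostman's theorems, this capacity is zero if $2(n-\alpha)>d$ and positive if $2(n-\alpha)<d$. When $2(n-\alpha)=d$, it is zero for sets of $\sigma$-finite $d$-dimensional measure. For $\alpha>n$, no nonempty set is polar. The first assertions now follow from Theorem A.

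Finally, a function holomorphic near $\overline{\mathbb B}$ and zero-free in $\mathbb B$ has no flat points, so Proposition 8 applies. Its boundary zero set is real analytic, and so has $\sigma$-finite Hausdorff measure in its own dimension. ∎
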